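\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[top=1.3in,bottom=1.5in,left=1.2in,right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}^2}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[A sharp support criterion for the Birman exact sequence]{A sharp support criterion for non-splitting of the Birman exact sequence}
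\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Salter proved that for $g\ge4$ the Birman exact sequence has no section over any finite-index subgroup of the Torelli group. We replace finite index by a local condition on subsurfaces of less than half the area, valid for arbitrary subgroups and all $g\ge3$. For a connected subsurface $X$ with connected complement, we deduce that a nontrivial element supported on $X$ obstructs virtual splitting over every normal subgroup containing it if $|\chi(X)|<g-1$, and we show that this fails for every other $X$. In particular, for $g\ge4$ there is no virtual splitting over any term of the Johnson filtration.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge2$, and let $\Sigma_{g,*}$ be the same surface with a marked point. Forgetting the point gives the \emph{Birman exact sequence}
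\begin{equation}\label{equation:BES}
1\to\pi_1(\Sigma_g)\to\Mod(\Sigma_{g,*})\to\Mod(\Sigma_g)\to1.
\end{equation}
It \emph{splits over} a subgroup $\Gamma\le\Mod(\Sigma_g)$ if the inclusion of $\Gamma$ lifts to a homomorphism $\sigma:\Gamma\to\Mod(\Sigma_{g,*})$. It \emph{virtually splits over} $\Gamma$ if it splits over a finite-index subgroup of $\Gamma$. For torsion-free $\Gamma$, a splitting amounts to a continuous section of the universal curve over the corresponding cover of moduli space, and a continuous multisection yields a virtual splitting.

Chen and Salter \cite{CS} proved that for $g\ge4$ there is no virtual splitting over the Torelli group $\I(\Sigma_g)$. On the other hand, Dahmani, Guirardel and Osin \cite{DGO} constructed nontrivial free normal subgroups of $\Mod(\Sigma_g)$, and over these \eqref{equation:BES} does split. We locate the transition between the two behaviors in terms of supports.

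A \emph{subsurface} will always be compact, connected, proper, $\pi_1$-injective and of negative Euler characteristic. Its images under $\Mod(\Sigma_g)$ are its \emph{translates}. A \emph{full twist} of a subsurface $A$ is a product of nonzero powers of the Dehn twists about all components of $\partial A$. A group $\Gamma\le\Mod(\Sigma_g)$ is \emph{non-elementary on $A$} if it contains two elements that are supported on $A$ and restrict to independent pseudo-Anosov maps there. It is \emph{ample on $A$} if it is non-elementary on $A$ or contains a full twist of $A$. Both properties pass to finite-index subgroups.

\begin{maintheorem}\label{theorem:main}
Let $g\ge3$, and let $X\subset\Sigma_g$ be a subsurface with connected complement and $|\chi(X)|\le g-2$. If $\Gamma\le\Mod(\Sigma_g)$ is ample on every translate of $X$, then the Birman exact sequence does not virtually split over $\Gamma$.
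\end{maintheorem}

Here $\Gamma$ need not be normal, and the elements carried by different translates need not be related in any way. The bound says that $X$ has less than half of the hyperbolic area of $\Sigma_g$. It is optimal for every topological type of $X$, even among normal subgroups.

\begin{maintheorem}\label{theorem:normal}
Let $g\ge3$, and let $X\subset\Sigma_g$ be a subsurface with connected complement.
\begin{enumerate}
\item If $|\chi(X)|\le g-2$, then the Birman exact sequence does not virtually split over any normal subgroup of $\Mod(\Sigma_g)$ that contains a nontrivial element supported on $X$.
\item If $|\chi(X)|\ge g-1$, then it splits over some normal subgroup of $\Mod(\Sigma_g)$ that is non-elementary on every translate of $X$.
\end{enumerate}
\end{maintheorem}

Supports are often measured by the genus of an enclosing subsurface with connected boundary, as in the work of Brendle and Margalit \cite{BM} on normal subgroups. That quantity does not govern the present problem. Part (1) applies to a sphere with $g$ holes and connected complement, which lies in no such subsurface of genus less than $g-1$.

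\begin{maintheorem}\label{theorem:johnson}
The Birman exact sequence does not virtually split over $\Gamma$ in the following cases.
\begin{enumerate}
\item $g\ge3$, and for each curve $c$ bounding a one-holed torus, $\Gamma$ contains some nonzero power of $T_c$.
\item $g\ge4$, and $\Gamma$ is the kernel of a homomorphism from a finite-index subgroup of $\I(\Sigma_g)$ to a group with no nonabelian free subgroup. This includes every term of the Johnson filtration, and of the lower central and derived series of $\I(\Sigma_g)$.
\end{enumerate}
\end{maintheorem}

Either case contains the theorem of Chen and Salter. By (2), for $g\ge4$ the universal curve has no continuous multisection over the cover of moduli space given by any term of the Johnson filtration. In genus $3$ the terms beyond the Johnson kernel have no elements of sufficiently small support, and we do not decide whether the sequence splits over them. We also do not classify the individual normal subgroups whose supports are all large.

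We comment on earlier work. The finite-index statement goes back to Mess \cite{Mess}. Chen \cite{Chen} found a gap in his argument and treated the full Torelli group, and \cite{CS} then treated its finite-index subgroups. The profinite sequence was studied by Hain \cite{Hain}, and by Luo and Watanabe \cite{LW}, who obtained non-splitting for $g\ge3$ over finite-index subgroups of $\Mod(\Sigma_g)$ containing the Johnson kernel. Theorem \ref{theorem:normal}(2) is a short deduction from a theorem of Clay, Mangahas and Margalit \cite{CMM}.

As in \cite{Chen,CS}, we begin by using commuting elements to locate the marked point relative to certain multicurves. We do this in the dual trees that Kent, Leininger and Schleimer \cite{KLS} relate to \eqref{equation:BES}. The proof in \cite{CS} ends with a cohomological obstruction on a finite-index subgroup of a handle-pushing group, and our $\Gamma$ need not contain such a subgroup. Instead we use a section to select one side of every lift of every nonseparating curve, in the spirit of Sageev's orientations of walls \cite{Sageev}. A surgery argument shows that these choices are globally consistent, and this is incompatible with the action of $\sigma(\Gamma)$ on the circle at infinity. Along the way we borrow a limiting argument of Kobayashi \cite{Kobayashi} and Putman's method \cite{Putman} of checking connectivity on generators.

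Section \ref{section:MCG} contains the material that does not involve a section. Theorem \ref{theorem:main} is proved in Section \ref{section:proof}, and Theorems \ref{theorem:normal} and \ref{theorem:johnson} in Section \ref{section:normal}.

\section{Mapping class groups}\label{section:MCG}

Throughout, $g\ge3$. A \emph{curve} is an essential simple closed curve, and two curves are \emph{disjoint} if their geometric intersection number is zero. We write $A^c$ for the closure of the complement of a subsurface $A$. For $\Gamma\le\Mod(\Sigma_g)$, we write $\Gamma_A$ for the group of elements of $\Gamma$ supported on $A$.

\subsection{Groups supported on a subsurface}
We use the following parts of Ivanov's theory of subgroups \cite{Ivanov}.

\begin{proposition}[Ivanov]\label{proposition:ivanov}
Let $G$ be a group of mapping classes supported on $A$, and let $\overline G$ be its image in the mapping class group of the interior of $A$.
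\begin{enumerate}
\item If $\overline G$ is infinite and has no finite orbit of nonperipheral curves, then it contains a pseudo-Anosov element. If it is also not virtually cyclic, then $G$ is non-elementary on $A$.
\item If $G$ is non-elementary on $A$, then $\overline G$ contains a nonabelian free group, and every normal subgroup of $G$ with infinite image in $\overline G$ is non-elementary on $A$. In particular $[G,G]$ is non-elementary on $A$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma:enlarge}
Let $X\subset A$ be subsurfaces with $|\chi(X)|<|\chi(A)|$, where $X^c$ is also a subsurface. If $\Gamma$ is ample on $\phi(X)$ for every $\phi$ supported on $A$, then $\Gamma$ is non-elementary on $A$.
\end{lemma}

\begin{proof}
Some component $e$ of $\partial X$ is nonperipheral in $A$. A curve crossing $\phi(e)$ has infinite orbit under any pseudo-Anosov map or full twist of $\phi(X)$, and every nonperipheral curve in $A$ crosses some $\phi(e)$. Thus $\overline{\Gamma_A}$ contains a pseudo-Anosov element. It also contains a reducible element of infinite order, so it is not virtually cyclic.
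\end{proof}

\subsection{Walls and tiles}
Fix a hyperbolic metric on $\Sigma_g$ and represent curves by geodesics. Identify $\Mod(\Sigma_{g,*})$ with the group of homeomorphisms of $\partial\hyp$ induced by lifts of orientation-preserving homeomorphisms of $\Sigma_g$. Then $\pi_1(\Sigma_g)$ is the deck group; see \cite[Chapter 8]{FM}.

A \emph{wall} is a geodesic line in $\hyp$ lying over a curve. It is \emph{nonseparating} if the curve is. Distinct walls have no common endpoint. The two closed half-planes bounded by a wall are its \emph{sides}. A \emph{tile} of a multicurve $\kappa$ is the closure of a component of the complement of the walls over $\kappa$. It is an \emph{$A$-tile} if it lies over the complementary component $A$ of $\kappa$. The tiles and walls of $\kappa$ are the vertices and edges of a tree $\Tree_\kappa$. A tile $R$ has a limit set $\Lambda(R)\subset\partial\hyp$, and the components of $\partial\hyp\setminus\Lambda(R)$ are its \emph{gaps}. There is one gap for each boundary wall of $R$. Through its action on the circle, $\Mod(\Sigma_{g,*})$ acts on walls, sides and tiles.

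Suppose that $f\in\Mod(\Sigma_g)$ is the identity on the component under a tile $R$. Then $f$ has a unique lift $f_R$ fixing $\Lambda(R)$ pointwise, and every lift preserving $R$ acts on $\Lambda(R)$ as a deck transformation. If $f$ is a multitwist about $\kappa$ and the tiles $R,R'$ meet along a wall $C$ whose curve has exponent $n$ in $f$, then
\begin{equation}\label{equation:shear}
f_Rf_{R'}^{-1}=\tau^n
\end{equation}
for a generator $\tau$ of the stabilizer of $C$ in the deck group.

\begin{lemma}\label{lemma:separate}
Let $R$ be an $A$-tile and let $c$ be a nonperipheral curve in $A$. Any two boundary walls of $R$ are separated by a wall over $\phi(c)$, for some $\phi$ supported on $A$.
\end{lemma}

\begin{proof}
Choose $\phi$ so that $c$ and $\phi(c)$ fill $A$. The common perpendicular of the two walls must cross a lift of one of these curves.
\end{proof}

The next statement belongs to Nielsen's description of lifts of pseudo-Anosov maps; see \cite{HT,Miller}.

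\begin{proposition}\label{proposition:nielsen}
Let $f$ be pseudo-Anosov on $A$, and let $\tilde f$ be a lift preserving an $A$-tile $R$.
\begin{enumerate}
\item The lift $\tilde f$ preserves at most one axis of a deck transformation in $R$, and such an axis is a boundary wall.
\item If $\tilde f$ preserves a boundary wall $C$, then each fixed point of $\tilde f$ in $\Lambda(R)$ is an endpoint of $C$ or of a lifted leaf of the stable or unstable lamination of $f$.
\end{enumerate}
\end{proposition}

In the next two lemmas, both $A$ and $A^c$ are subsurfaces.

\begin{lemma}\label{lemma:path}
Let $A$ be a complementary component of $\kappa$, and let $f$ be a pseudo-Anosov map or a full twist of $A$. No lift of $f$ fixes pointwise a path of three edges in $\Tree_\kappa$ whose middle edge lies over $\partial A$.
\end{lemma}

\begin{proof}
Each of the two tiles adjacent to the middle edge would have two invariant boundary walls. One of them is an $A$-tile, so in the pseudo-Anosov case this contradicts Proposition \ref{proposition:nielsen}(1). For a full twist, the lift acts on each of the two limit sets as a deck transformation preserving two walls, hence trivially. This contradicts \eqref{equation:shear}.
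\end{proof}

\begin{lemma}\label{lemma:gaps}
Let $G$ be supported on $A$ and ample on $A$, and let $R$ be an $A^c$-tile. The common fixed set of $\{f_R:f\in G\}$ in $\partial\hyp$ is exactly $\Lambda(R)$.
\end{lemma}

\begin{proof}
Let $I$ be a gap of $R$, with boundary wall $C$, and let $R'$ be the $A$-tile across $C$. A common fixed point in $I$ lies in $\Lambda(R')$ or in a gap of $R'$, and in the second case the endpoints of that gap are fixed. So there would be a common fixed point in $I\cap\Lambda(R')$. A full twist has no such fixed point, by \eqref{equation:shear}. Two independent pseudo-Anosov maps have none in common by Proposition \ref{proposition:nielsen}(2), since asymptotic leaves accumulate on the same minimal lamination.
\end{proof}

\subsection{Halves and pieces}\label{subsection:halves}
Fix $h\ge0$ and $b\ge1$ with $2h+b=g$. A subsurface of genus $h$ with connected complement is a \emph{piece} if it has $b$ boundary components, and a \emph{half} if it has $b+1$. Thus $|\chi|=g-2$ for a piece and $|\chi|=g-1$ for a half. The pieces form one $\Mod(\Sigma_g)$-orbit, as do the halves, and the complement of a half is a half. A \emph{cut} is the boundary of a piece or of a half.

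A curve $d$ is \emph{dual} to a half $W$ if it meets $\partial W$ in exactly two points, lying on different components. Cutting $W^c$ along $d$ gives a piece $X_W(d)$ disjoint from $d$. We call the cuts $\partial W$ and $\partial X_W(d)$ \emph{neighbors}. Their union divides $\Sigma_g$ into $W$, $X_W(d)$ and a pair of pants. By the change-of-coordinates principle, the pairs consisting of a half and an oriented dual curve form one orbit.

Two curves $a,d$ dual to $W$ are \emph{compatible} if they are disjoint and their arcs in $W^c$ are not isotopic. In that case $d$ meets $X_W(a)$ in an essential arc, so it crosses $\partial X_W(a)$. Moreover, $d$ meets the pair of pants between $W$ and $X_W(a)$ only in arcs running from $\partial W$ to $\partial X_W(a)$. To see both claims, take the pants to be a thin neighborhood of the arc $a\cap W^c$ and of the two curves that it joins.

\begin{lemma}\label{lemma:generators}
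Let $a$ be dual to a half $W$.
\begin{enumerate}
\item The stabilizer of the oriented curve $a$ is generated by the twists about a set $\D$ of curves disjoint from $a$, each of which is either disjoint from $\partial W$, or dual to $W$ and compatible with $a$.
\item These twists and the twist about a component of $\partial W$ crossing $a$ generate $\Mod(\Sigma_g)$.
\item Any two distinct disjoint curves with connected complement are dual to some half and compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to treat one model. View $\Sigma_g$ as the double of a disk with $g$ holes in a horizontal row. Let $a$ be the outer boundary of the disk, let $a_i$ be the boundary of the $i$th hole, and let $c_i$ be the double of the segment from hole $i$ to hole $i+1$. Let $u$ be the curve in the front copy of the disk surrounding the first two holes. Put
\[
\D=\{a_1,c_1,a_2,\dots,c_{g-1},a_g,u\}.
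\]
Without $a_g$, this is a Humphries system for a surface of genus $g-1\ge2$ with one boundary component. With $a_g$, its twists generate the mapping class group of $\Sigma_g$ cut along $a$; see \cite[Section 4.4]{FM}.

Let $\gamma_0$ be the double of the segment from hole $h+1$ down to $a$, let $\gamma_b$ be the double of the segment from hole $h+b$ up to $a$, and put $\gamma_j=c_{h+j}$ for $0<j<b$. These curves bound a half $W$, the double of the upper left part of the disk. The curve $a$ is dual to $W$ and meets $\gamma_0,\gamma_b$. The only curves of $\D$ that cross $\partial W$ are the following, and all are dual to $W$:
\begin{itemize}
\item $a_{h+j}$ for $1\le j\le b$, which meets $\gamma_{j-1},\gamma_j$;
\item $u$ if $h\le1$, which meets $\gamma_0,\gamma_1$ when $h=1$, and meets $\gamma_0,\gamma_2$ when $h=0$ and $b=g\ge3$.
\end{itemize}
If $b\ge2$, none of them meets the same pair of components as $a$. If $b=1$, each of them crosses $c_{h+1}\subset W^c$ once, whereas $a$ is disjoint from $c_{h+1}$. This proves (1).

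For (2), note that for any two curves meeting once, there is a Humphries system for $\Sigma_g$ that contains the second curve and whose other members are disjoint from the first. For (3), apply change of coordinates to the pair $a,a_{h+1}$.
\end{proof}

\subsection{Coherent families of half-planes}

\begin{definition}
A set $\U$ of sides of nonseparating walls is \emph{coherent} if
\begin{enumerate}
\item[(U1)] every nonseparating wall has at least one side in $\U$, and
\item[(U2)] two members of $\U$ intersect whenever their walls lie over disjoint (possibly equal) curves.
\end{enumerate}
\end{definition}

For example, the sides containing a given point of $\hyp$ form a coherent family. The axioms give the following rule.
\begin{itemize}
\item[($*$)] Suppose that $H\in\U$ lies in the interior of a side $H_1$ of a nonseparating wall, and that the two walls lie over disjoint curves. Then $H_1\in\U$.
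\end{itemize}
Indeed, the side opposite to $H_1$ misses $H$. Our aim is to remove the disjointness condition from (U2).

\begin{lemma}\label{lemma:surgery}
Let $\U$ be coherent, let $H\in\U$, and let $M$ be a wall disjoint from $H$, lying over a curve $c$. There is $H_1\in\U$ containing $H$ and disjoint from $M$, such that $c$ and the curve under $\partial H_1$ do not fill $\Sigma_g$.
\end{lemma}

\begin{proof}
Among members of $\U$ containing $H$ and disjoint from $M$, choose $H_1$ so that its curve $a$ minimizes $E=i(a,c)$. By ($*$) we may assume that no wall over $a$ lies strictly between $L=\partial H_1$ and $M$. Suppose that $a$ and $c$ fill.

Let $P$ be $\Sigma_g$ cut along $a$, with boundary components $a^+,a^-$. The tile adjacent to $L$ outside $H_1$ is a universal cover of $P$; say that $L$ covers $a^+$. The $E$ arcs of $c$ cut $P$ into disks, and $M$ meets the tile in a lift of one of these arcs. Among the lifted arcs that lie in $M$ or separate it from $L$, let $\beta$ be the nearest to $L$. Then $\beta$ borders a lifted disk that has a side on $L$. In this disk, join $L$ to the two walls on which $\beta$ ends, by arcs $\eta_1,\eta_2$. We use the same letters for the images of these arcs in $P$.

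Extend the isotopy classes of $\eta_1$, $\eta_2$ and the arcs of $c$ to a decomposition of $P$ into hexagons. The dual graph $G$ is a trivalent spine of $P$, with a vertex $v$ at which $\eta_1,\eta_2,\beta$ meet. Weight each edge by the number of arcs of $c$ in its class. The total weight is $E$, and so is the weight of the closed edge path representing $a^+$.

It suffices to find a curve $a'\subset P$, nonseparating in $\Sigma_g$, whose reduced edge path has weight less than $E$ and turns from $\eta_1$ to $\eta_2$ at $v$. Then $i(a',c)<E$, so $a'\ne a$. A lift of $a'$ crosses $\eta_1$ and $\eta_2$, so it separates $L$ from $\beta$ and hence from $M$. By ($*$) this contradicts the choice of $H_1$.

\emph{Case 1: neither $\eta_1$ nor $\eta_2$ separates $P$.} Since $v$ is trivalent and neither edge is a bridge, some embedded cycle of $G$ makes the required turn. It omits $\beta$, so its weight is less than $E$. The corresponding curve $a'$ misses $a$ and crosses $\eta_1$ once, so it is nonseparating in $\Sigma_g$.

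\emph{Case 2: one of them, say $\eta_1$, separates $P$.} Let $P_1$ be the side of $\eta_1$ not containing $a^-$. It has positive genus and is cut into disks by arcs of $c$. At least two isotopy classes of these arcs are therefore nonseparating in $P_1$. Choose one, $\zeta$, different from $\eta_2$. Both ends of $\zeta$ lie on $a^+$, so its edge is not a loop of $G$: the arc dual to a loop joins distinct boundary components. Thus deleting this edge leaves a ribbon graph with no vertex of valence one, whose boundary cycles are all reduced. Let $a'$ be the boundary cycle making the required turn. It is one of the two curves obtained by surgering $a^+$ along $\zeta$, so its weight is at most $E-2$. A curve in $P_1$ crossing $\zeta$ once also crosses $a'$ once, so $a'$ is nonseparating.
\end{proof}

\begin{proposition}\label{proposition:consistent}
If $\U$ is coherent, then no wall is disjoint from two members of $\U$ and separates them.
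\end{proposition}

\begin{proof}
Suppose that a wall $C$, lying over a curve $e$, separates $H,H'\in\U$ in this way. Every geodesic sufficiently close to $C$ does the same. Apply a high power of $T_e$ to the stable lamination of a pseudo-Anosov map. We obtain the stable lamination $\lambda$ of another pseudo-Anosov map, having lifted leaves as close to $C$ as we wish. Choose six of these, $\ell_1,\dots,\ell_6$, with distinct endpoints and ordered from $H$ to $H'$.

Let $c_n$ be nonseparating curves converging to $\lambda$ as projective measured laminations. Since $\lambda$ is filling and uniquely ergodic, any curves $d_n$ with $i(c_n,d_n)=0$ converge to $\lambda$ as well. In particular each $\ell_j$ is a limit of walls over $c_n$, and also of walls over $d_n$.

For large $n$, apply Lemma \ref{lemma:surgery} to $H$ and a wall over $c_n$ near $\ell_1$. This gives $H_n\in\U$ on the same side of that wall as $H$, whose curve $a_n$ does not fill with $c_n$. There is a nonseparating curve $d_n$ disjoint from both $a_n$ and $c_n$. Indeed, some curve is disjoint from both. If it separates, then either one of its sides misses $a_n\cup c_n$ and we choose $d_n$ there, or $a_n,c_n$ are disjoint and we take $d_n=c_n$.

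Now apply ($*$) to pass from $H_n$ to a wall over $d_n$ near $\ell_2$, and then to a wall over $c_n$ near $\ell_3$. For large $n$, the side of this last wall containing $H$ belongs to $\U$. Symmetrically, the side containing $H'$ of a wall over $c_n$ near $\ell_4$ belongs to $\U$. These two members are disjoint, contrary to (U2).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\para{Beginning the proof}
Since ampleness passes to finite-index subgroups, it is enough to rule out a section $\sigma:\Gamma\to\Mod(\Sigma_{g,*})$. Suppose that one exists.

If $|\chi(X)|<g-2$, we can add a pair of pants to $X$ while keeping the complement connected. To do so, attach a band along an arc of $X^c$ joining distinct boundary components, or along a nonseparating arc if $\partial X$ is connected. By Lemma \ref{lemma:enlarge} we may therefore assume that $|\chi(X)|=g-2$. Then the translates of $X$ are the pieces of Section \ref{subsection:halves}, for suitable $h$ and $b$. By the same lemma, $\Gamma$ is non-elementary on every half and on the complement of every piece.

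\subsection{Invariant tiles}
Let $\nu$ be a cut dividing $\Sigma_g$ into $A$ and $B$. The groups $\Gamma_A$ and $\Gamma_B$ commute, and $G_\nu=\sigma(\Gamma_A\Gamma_B)$ acts on $\Tree_\nu$ without inversions.

\begin{lemma}\label{lemma:tile}
The fixed subtree of $G_\nu$ is nonempty and has diameter at most $2$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is non-elementary on $B$. Let $f\in\Gamma_A$ be a pseudo-Anosov map or full twist of $A$. If $\sigma(f)$ had a translation axis, then $\sigma(\Gamma_B)$ would act on it by translations, and $\sigma([\Gamma_B,\Gamma_B])$ would fix it pointwise. This contradicts Proposition \ref{proposition:ivanov}(2) and Lemma \ref{lemma:path}. So $\sigma(f)$ has a nonempty fixed subtree. This subtree is bounded by Lemma \ref{lemma:path} and invariant under $\sigma(\Gamma_B)$, so $\sigma(\Gamma_B)$ fixes a vertex. In turn, the fixed subtree of $\sigma(\Gamma_B)$ has diameter at most $2$ and is invariant under $\sigma(\Gamma_A)$. The lemma follows.
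\end{proof}

For each cut $\nu$, choose a tile $R(\nu)$ preserved by $G_\nu$. For $f\in\Gamma$, the tiles $\sigma(f)R(\nu)$ and $R(f\nu)$ are at distance at most $2$ in $\Tree_{f\nu}$.

\begin{lemma}\label{lemma:neighbors}
If $\mu$ and $\nu$ are neighbors, then at most two walls of $\mu\cup\nu$ separate the interiors of $R(\mu)$ and $R(\nu)$.
\end{lemma}

\begin{proof}
Let $W$ and $Y\subset W^c$ be the half and the piece concerned. The two tiles determine subtrees of $\Tree_{\mu\cup\nu}$, both invariant under $\sigma(\Gamma_W\Gamma_Y)\le G_\mu\cap G_\nu$. If the subtrees are disjoint, this group fixes the shortest path between them pointwise. Every edge lies over $\partial W$ or $\partial Y$, so by Lemma \ref{lemma:path} the path has at most two edges.
\end{proof}

\subsection{The family $\U$}
The tiles $R(\nu)$ locate the marked point relative to cuts. To locate it relative to a single curve, we twist a cut about that curve and follow the tiles. The twists used here need not lie in $\Gamma$.

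Let $L$ be a wall over a nonseparating curve $a$, with sides $H$ and $H'$. Let $t_H$ be the lift of $T_a$ that fixes pointwise the limit set of the tile of $a$ adjacent to $L$ inside $H'$. By \eqref{equation:shear},
\[
\tau_H=t_Ht_{H'}^{-1}
\]
generates the stabilizer of $L$ in the deck group. It commutes with $t_H$, and $\tau_{H'}=\tau_H^{-1}$. Let $p_H$ be its repelling fixed point. If a wall $K$ crosses $L$, we say that a tile is \emph{behind $K$} if it lies in the side of $K$ facing $p_H$.

For a cut $\nu$ crossing $a$ and for $k\ge1$, put
\[
R_k(\nu)=t_H^{-k}R(T_a^k\nu).
\]
This is a tile of $\nu$. We say that $\nu$ \emph{points to $H$} if a subsequence of the sets $\Lambda(R_k(\nu))$ converges to $p_H$. Equivalently, for each wall $K$ of $\nu$ crossing $L$, some $R_k(\nu)$ is behind $K$. This condition is unaffected by moving the tiles a bounded distance in $\Tree_\nu$.

\begin{lemma}\label{lemma:behind}
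Let $\mu,\nu$ be neighbors, in either order, and suppose that both cross $a$. If $R_k(\nu)$ is behind a wall $K$ of $\nu$ crossing $L$, then $R_k(\mu)$ is behind $\tau_H^3K$. In particular, $\mu$ points to $H$ if and only if $\nu$ does.
\end{lemma}

\begin{proof}
The walls of $\mu\cup\nu$ crossing $L$ are disjoint and linearly ordered. Some wall of $\mu$ among them lies weakly between $\tau_H^2K$ and $\tau_H^3K$. If $R_k(\mu)$ were not behind that wall, then $K$, $\tau_HK$ and $\tau_H^2K$ would all separate its interior from that of $R_k(\nu)$. This contradicts Lemma \ref{lemma:neighbors} for $T_a^k\mu$ and $T_a^k\nu$.
\end{proof}

Suppose that $a$ is dual to $W$. We claim that whether $\partial W$ points to $H$ is independent of $W$. Take $d\in\D$ as in Lemma \ref{lemma:generators}. Either $T_d$ preserves $W$, or $\partial X_W(d)$ is a common neighbor of $\partial W$ and $T_d^{\pm1}\partial W$ that crosses $a$. By Lemma \ref{lemma:behind}, $W$ and $T_d^{\pm1}W$ give the same answer. The same reasoning applies to $\phi W$ and $\phi T_d^{\pm1}W$ for any $\phi$ preserving the oriented curve $a$. Such $\phi$ act transitively on the halves to which $a$ is dual, so the claim follows from Lemma \ref{lemma:generators}(1).

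Let $\U$ be the set of sides $H$ of nonseparating walls for which these cuts $\partial W$ point to $H$.

\begin{proposition}\label{proposition:U}
The family $\U$ is coherent and invariant under $\sigma(\Gamma)$.
\end{proposition}

\begin{proof}
For $s=\sigma(f)$ we have $st_Hs^{-1}=t_{sH}$ and $sp_H=p_{sH}$, and $sR(\nu)$ is within distance $2$ of $R(f\nu)$. This gives invariance.

For (U1), suppose that $\partial W$ does not point to $H$. Then all the tiles $R_k(\partial W)$ lie in front of one wall crossing $L$. Hence the tiles
\[
t_{H'}^{-k}R(T_a^k\partial W)=\tau_H^kR_k(\partial W)
\]
converge to the attracting fixed point of $\tau_H$, which is $p_{H'}$. So $H'\in\U$.

For (U2), suppose that $H_1,H_2\in\U$ are disjoint and that their curves $a_1,a_2$ are disjoint. Assume first that $a_1\ne a_2$ and that $a_1\cup a_2$ has connected complement. By Lemma \ref{lemma:generators}(3), the two curves are dual to a half $W$ and compatible. Put
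\[
\mu_{k,l}=T_{a_1}^kT_{a_2}^l\partial W.
\]
Extend the arc at infinity of $H_i$ slightly past $p_{H_i}$, up to a point fixed by $t_{H_i}$. The resulting closed arc $J_i$ is a $t_{H_i}$-invariant neighborhood of $p_{H_i}$. Fixed points of $t_{H_i}$ accumulate at $p_{H_i}$ from outside $H_i$, so we can arrange that $J_1\cap J_2=\emptyset$.

The cut $\nu=\partial X_W(a_2)$ crosses $a_1$ and is a neighbor of $T_{a_2}^l\partial W$ for every $l$. In particular it points to $H_1$. Apply Lemma \ref{lemma:behind} with a wall $K$ of $\nu$ very close to $p_{H_1}$. We find one $k$ such that $t_{H_1}^{-k}\Lambda(R(\mu_{k,l}))\subset J_1$ for all $l$. By invariance of $J_1$,
\[
\Lambda(R(\mu_{k,l}))\subset J_1\qquad\text{for all }l.
\]
Symmetrically, there is one $l$ such that $\Lambda(R(\mu_{k,l}))\subset J_2$ for all $k$. This is a contradiction.

It remains to treat the case where $a_1=a_2$ or the curves form a bounding pair. Every complementary component of $a_1\cup a_2$ then has positive genus. Apply Lemma \ref{lemma:separate} to the first tile on the way from $H_1$ to $H_2$. It gives a wall separating $H_1$ from $H_2$, over a curve $a_3$ that is nonseparating in its component. Both $a_1\cup a_3$ and $a_2\cup a_3$ have connected complement. By (U1), one side of the new wall lies in $\U$, and that side misses $H_1$ or $H_2$. This contradicts the first case.
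\end{proof}

\subsection{Light subsurfaces}

\begin{definition}
Let $A$ be one of the two subsurfaces bounded by a cut, and let $R$ be an $A^c$-tile. We say that $A$ is \emph{light at $R$} if the group
\[
\{f\in\Gamma_A:\sigma(f)=f_R\}
\]
is ample on $A$. We then write $K_A$ for the image of this group under $\sigma$. We call $A$ \emph{light} if it is light at some tile.
\end{definition}

Informally, the marked point lies outside a light subsurface. By Lemma \ref{lemma:gaps}, the fixed set of $K_A$ is exactly $\Lambda(R)$. A group of increasing homeomorphisms of an open interval with no global fixed point can move any compact subset arbitrarily close to either end. This applies to $K_A$ on each gap of $R$. We also need a version for two intervals.

\begin{lemma}\label{lemma:push}
Let $K,K'$ be commuting groups of orientation-preserving homeomorphisms of the circle, both preserving the disjoint open arcs $I$ and $J$. Suppose that $K$ has no fixed point in $I$, and that its fixed points in $J$ accumulate at both ends of $J$. Suppose the same of $K'$ with $I,J$ exchanged. Given a compact set $F\subset I\cup J$ and an end of each arc, some element of $KK'$ moves $F\cap I$ and $F\cap J$ as close as desired to the chosen ends.
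\end{lemma}

\begin{proof}
Enlarge $F\cap I$ to a compact interval with endpoints fixed by $K'$, and $F\cap J$ to one with endpoints fixed by $K$. Choose $s\in K$ moving the first interval and $s'\in K'$ moving the second as required. Then $ss'=s's$ does both.
\end{proof}

\begin{lemma}\label{lemma:meets}
If $A$ is light at $R$, then every member of $\U$ meets $R$.
\end{lemma}

\begin{proof}
Otherwise the arc at infinity of some $H\in\U$ is a compact subset of a gap $I$, with boundary wall $C$. Choose a wall $M$ crossing $C$ whose endpoint in $I$ lies between this arc and an end of $I$. Some $s\in K_A$ moves the arc past that endpoint. Then $M$ separates $H$ from $sH\in\U$, contrary to Proposition \ref{proposition:consistent}.
\end{proof}

\begin{lemma}\label{lemma:light}
Let a cut $\nu$ divide $\Sigma_g$ into $A$ and $B$, with $\Gamma$ non-elementary on $B$. Let $R$ be a $B$-tile.
\begin{enumerate}
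\item If $\sigma(\Gamma_B)$ preserves a wall $C$ of $\nu$, then $B$ is light at the $A$-tile adjacent to $C$.
\item If $G_\nu$ preserves $R$ and $\sigma(\Gamma_B)$ preserves no boundary wall of $R$, then $\sigma(f)=f_R$ for all $f\in\Gamma_A$. In particular $A$ is light at $R$.
\item Conversely, if $A$ is light at $R$, then the hypotheses of (2) hold.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\sigma(\Gamma_B)$ acts on the limit set of that $A$-tile through deck transformations preserving $C$. These form a cyclic group, so $\sigma([\Gamma_B,\Gamma_B])$ acts trivially. Now apply Proposition \ref{proposition:ivanov}(2).

(2) For $f\in\Gamma_A$, the lift $\sigma(f)$ acts on $\Lambda(R)$ as a deck transformation $u$. Since $\sigma(f)$ commutes with $\sigma(\Gamma_B)$, so does $u$. If $u\ne1$, its axis is preserved by $\sigma(\Gamma_B)$, and it is a boundary wall by Proposition \ref{proposition:nielsen}(1). Hence $u=1$.

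(3) The group $\sigma(\Gamma_B)$ commutes with $K_A$, so it preserves the fixed set $\Lambda(R)$. Suppose that it preserves a boundary wall $C$. By (1), $B$ is light at the tile across $C$. Thus Lemma \ref{lemma:push} applies to $K_A,K_B$ and the two open arcs bounded by the endpoints of $C$. Take $H\in\U$ whose wall crosses $C$. Its arc at infinity contains exactly one endpoint $p$ of $C$. Pushing both ends of $\partial H$ toward $p$, we obtain members of $\U$ whose arcs are arbitrarily small neighborhoods of $p$.

Choose $f\in\Gamma$ that moves the curve under $C$, for instance a pseudo-Anosov map on a half that this curve crosses. Then $\sigma(f)p\ne p$, and there are also arbitrarily small members of $\U$ at $\sigma(f)p$. The wall of a small member at $p$ separates a still smaller one from a small member at $\sigma(f)p$. This contradicts Proposition \ref{proposition:consistent}.

So $\sigma(\Gamma_B)$ preserves no boundary wall of $R$. It follows that $R$ is its only fixed vertex in $\Tree_\nu$, and therefore $\sigma(\Gamma_A)$ preserves $R$ too.
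\end{proof}

\begin{lemma}\label{lemma:helly}
Let $A$ be light at $R$ and let $A'$ be light at $R'$. If $\Gamma$ is non-elementary on $A^c$, then the interiors of $R$ and $R'$ intersect. In particular, a half and its complement are not both light.
\end{lemma}

\begin{proof}
Otherwise some boundary wall $C$ of $R$ separates the two interiors. Let $O$ be the open side of $C$ containing the interior of $R$. By Lemma \ref{lemma:light}(3), some $s\in\sigma(\Gamma)$ preserves $R$ and moves $C$. The subsurface $A^c$ contains a nonperipheral curve that is nonseparating in $\Sigma_g$: this is clear if it has positive genus, and otherwise every nonperipheral curve qualifies, since $A$ is connected. By Lemma \ref{lemma:separate}, a nonseparating wall separates $C$ from $sC$. One of its sides lies in $O$ and the other lies in $sO$. By (U1) and invariance, $O$ contains a member of $\U$. This member misses $R'$, contrary to Lemma \ref{lemma:meets}.
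\end{proof}

\begin{lemma}\label{lemma:dichotomy}
A piece contained in a light half is light. Every cut bounds a light subsurface.
\end{lemma}

\begin{proof}
Let $W$ be a half that is light at $R$, let $Y\subset W$ be a piece, and let $R'$ be the $Y^c$-tile containing $R$. By Lemma \ref{lemma:light}(2) and (3), we have $\sigma(f)=f_R=f_{R'}$ for $f\in\Gamma_Y$. So $Y$ is light.

Now let $\nu$ be a cut, and let $R=R(\nu)$ lie over $B$. If $\Gamma$ is non-elementary on $B$, then $B$ or $B^c$ is light by Lemma \ref{lemma:light}(1) and (2). This covers all boundaries of halves. We may therefore assume that $B$ is a piece and is not light.

Let $W\subset B^c$ be a half. Since $W^c\supset B$ is not light, $W$ is light at some tile $R_W$, and the fixed set of $\sigma(\Gamma_W)$ is $\Lambda(R_W)$. This group lies in $G_\nu$, so it preserves $R$ and the $W^c$-tile containing $R$. That tile must be $R_W$, since otherwise its boundary wall facing $R_W$ would have fixed endpoints outside $\Lambda(R_W)$. Hence $\sigma(f)=f_R$ for all $f\in\Gamma_W$. As $W$ varies, the groups $\Gamma_W$ generate a group that is non-elementary on $B^c$, by Lemma \ref{lemma:enlarge}. So $B^c$ is light at $R$.
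\end{proof}

\subsection{Finishing the argument}
We now know that exactly one of any two complementary halves is light. The contradiction will come from showing that lightness spreads from one half to all the others.

\begin{lemma}\label{lemma:spread}
Let $a,d$ be compatible curves dual to a half $W$, and put $Y=X_W(a)$. If $W$ and $Y$ are light, then so are $T_d^{\pm1}W$ and $T_d^{\pm1}Y$.
\end{lemma}

\begin{proof}
Let $W$ and $Y$ be light at $R_W$ and $R_Y$, and let $Q$ be the pair of pants between $W$ and $Y$. By Lemma \ref{lemma:helly}, the interiors of $R_W$ and $R_Y$ meet. Their intersection is then a $Q$-tile $\widetilde Q$ of $\partial W\cup\partial Y$.

Let $A$ be $W$ or $Y$, and suppose that $V=T_d^{\pm1}A$ is not light. By Lemma \ref{lemma:dichotomy}, $V^c$ is light at a $V$-tile $R$. By Lemma \ref{lemma:helly}, the interior of $R$ meets the interiors of $R_W$ and $R_Y$. The tiles of $\partial W\cup\partial Y$ that meet the interior of $R$ form a subtree, and three pairwise intersecting subtrees have a common vertex. So the interior of $R$ meets $\widetilde Q$.

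Push $A$ slightly into its interior and perform the twist in a thin neighborhood of $d$. Then $V$ meets $Q$ in rectangles parallel to the arcs of $d\cap Q$, each running from $\partial W$ to $\partial Y$. In this picture $\partial V$ and $\partial Q$ are in minimal position, because
\[
i(T_d^{\pm1}c,c')=i(d,c)\,i(d,c')
\]
for disjoint curves $c,c'$; see \cite[Proposition 3.4]{FM}. The same description therefore holds for the geodesic representatives. Thus $R\cap\widetilde Q$ is a rectangle joining a boundary wall of $R_W$ to a boundary wall of $R_Y$. Let $I$ and $J$ be the corresponding gaps of $R_W$ and $R_Y$. The other two sides of the rectangle extend to boundary walls $C_1,C_2$ of $R$, each with one endpoint in $I$ and one in $J$. As $R$ lies between them, $\Lambda(R)$ is a compact subset of $I\cup J$.

Some nonseparating wall has one endpoint in $I$ and the other in $J$. If $\partial V$ is disconnected, take $C_1$. Otherwise $V$ has positive genus, and Lemma \ref{lemma:separate} provides such a wall between $C_1$ and $C_2$. Let $H\in\U$ be a side of it.

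The group $K_W$ has no fixed point in $I$. It fixes pointwise the limit set of the $Y$-tile adjacent to $\widetilde Q$ along the wall of $J$, and this set accumulates at both ends of $J$. The symmetric statements hold for $K_Y$, so Lemma \ref{lemma:push} applies. The arc at infinity of $H$ contains exactly one of the two components of $\partial\hyp\setminus(I\cup J)$. Push both endpoints of $\partial H$ toward that component, beyond $\Lambda(R)$. The image of $H$ is a member of $\U$ disjoint from $R$, contrary to Lemma \ref{lemma:meets}.
\end{proof}

\para{Concluding the proof}
Suppose first that there are a light half $W$ and a dual curve $a$ such that $Y=X_W(a)$ is light. Consider the set of $\phi\in\Mod(\Sigma_g)$ for which $\phi W$ and $\phi Y$ are both light. Each generator $T_d$ in Lemma \ref{lemma:generators}(2) either preserves $W$ and $Y$, or has $d$ dual to $W$ and compatible with $a$. By Lemma \ref{lemma:spread}, applied to $\phi W$, $\phi a$ and $\phi d$, our set is closed under right multiplication by $T_d^{\pm1}$. It is therefore all of $\Mod(\Sigma_g)$, and every half is light.

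Suppose instead that $X_W(d)$ is never light when $W$ is a light half and $d$ is dual to $W$. For such $W$ and $d$, the half $T_d^{\pm1}W^c$ contains $X_W(d)$. By Lemma \ref{lemma:dichotomy} it is not light, and so $T_d^{\pm1}W$ is light. Starting from any light half and using the same generators, we again find that every half is light.

In both cases a half and its complement are light, which contradicts Lemma \ref{lemma:helly}. \qed

\section{Proofs of Theorems \ref{theorem:normal} and \ref{theorem:johnson}}\label{section:normal}

\subsection{Small supports}

\begin{proof}[Proof of Theorem \ref{theorem:normal}(1)]
Let $N$ be normal and let $1\ne f\in N_X$. Suppose that $N_X$ has infinite image in the mapping class group of the interior of $X$. Then $N$ is non-elementary on $X$ by Proposition \ref{proposition:ivanov}(2), and hence on all translates of $X$. So Theorem \ref{theorem:main} applies.

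Otherwise a power $t$ of $f$ is a multitwist about $\partial X$. It is nontrivial, since $\Mod(X)$ is torsion-free and embeds in $\Mod(\Sigma_g)$. If $t$ is a full twist, then Theorem \ref{theorem:main} applies again. If not, choose components $c,c'$ of $\partial X$ with exponents $n\ne0$ and $0$. As $X$ and $X^c$ are connected, some curve $d$ crosses $c$ and $c'$ once each and misses the other components. Then
\[
[t,T_d]=[T_c^n,T_d]\in N
\]
is supported on the one-holed torus filled by $c$ and $d$, and its image in $\SL_2(\Z)$ has trace $2+n^2$. The first paragraph now applies with this torus in place of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:johnson}]
Part (1) is Theorem \ref{theorem:main} for a one-holed torus. For (2), let $\Gamma_0\le\I(\Sigma_g)$ be the finite-index subgroup, and let $X$ be any two-holed torus with connected complement. Then $|\chi(X)|=2\le g-2$. The group $\Gamma_0$ contains a power of every separating twist, so it is non-elementary on $X$ by Lemma \ref{lemma:enlarge}. Hence $(\Gamma_0)_X$ contains a nonabelian free group that injects into the mapping class group of the interior of $X$. The kernel $\Gamma$ meets this free group nontrivially, so $\Gamma$ is non-elementary on $X$ by Proposition \ref{proposition:ivanov}(2). Now apply Theorem \ref{theorem:main}. The three series in the statement are covered because the corresponding quotients of $\I(\Sigma_g)$ are solvable.
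\end{proof}

\subsection{Large supports}
Two subsurfaces \emph{overlap} if the boundary of each has essential intersection with the other. We use the following case of \cite[Theorem 1.1]{CMM} and the remarks after it. Here $F_\infty$ is the free group of countably infinite rank.

\begin{proposition}[Clay--Mangahas--Margalit]\label{proposition:CMM}
Let $Y$ be a disjoint union of $k\in\{1,2\}$ translates of a subsurface $X$, one of which is $X$. Suppose that whenever $\phi Y\ne Y$, every component of $\phi Y$ overlaps every component of $Y$. Let $f$ be supported on $X$ and pseudo-Anosov there. Then for some $n\ge1$, the normal closure $G$ of $f^n$ in the stabilizer of $Y$ is isomorphic to $(F_\infty)^k$, and the normal closure $N$ of $f^n$ in $\Mod(\Sigma_g)$ is a free product of conjugates of $G$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:normal}(2)]
Two translates of $X$ that do not overlap are equal or can be made disjoint. If $|\chi(X)|\ge g$, they cannot be disjoint. Proposition \ref{proposition:CMM} with $Y=X$ then gives a free normal subgroup $N$, over which \eqref{equation:BES} splits.

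If $|\chi(X)|=g-1$, then $X^c$ is a translate of $X$, and it is the only translate disjoint from $X$. Let $Y$ be the complement of an open regular neighborhood of $\partial X$, and apply Proposition \ref{proposition:CMM}. We have $G=G_1G_2$, where $G_1$ and $G_2$ are supported on the two components of $Y$. The intersection $G_1\cap G_2$ is central in $G\cong F_\infty\times F_\infty$, so $G=G_1\times G_2$. The mapping class group of each component of $Y$ embeds in $\Mod(\Sigma_g)$. Placing the marked point outside $Y$ and extending by the identity therefore lifts $G_1$ and $G_2$ to commuting subgroups of $\Mod(\Sigma_{g,*})$. Thus \eqref{equation:BES} splits over $G$, over each conjugate of $G$, and over the free product $N$.

In both cases $N$ is normal and contains a pseudo-Anosov map of $X$, so it is non-elementary on every translate of $X$.
\end{proof}

\begin{thebibliography}{CMM21}

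\bibitem[BM19]{BM}
T.~Brendle and D.~Margalit.
\newblock Normal subgroups of mapping class groups and the metaconjecture of Ivanov.
\newblock {\em J. Amer. Math. Soc.}, 32, 2019.

\bibitem[Che17]{Chen}
L.~Chen.
\newblock The universal surface bundle over the Torelli space has no sections.
\newblock arXiv:1710.00786, 2017.

\bibitem[CMM21]{CMM}
M.~Clay, J.~Mangahas, and D.~Margalit.
\newblock Right-angled Artin groups as normal subgroups of mapping class groups.
\newblock {\em Compos. Math.}, 157, 2021. arXiv:2001.10587.

\bibitem[CS21]{CS}
L.~Chen and N.~Salter.
\newblock The Birman exact sequence does not virtually split.
\newblock {\em Math. Res. Lett.}, 28, 2021. arXiv:1804.11235.

\bibitem[DGO17]{DGO}
F.~Dahmani, V.~Guirardel, and D.~Osin.
\newblock Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces.
\newblock {\em Mem. Amer. Math. Soc.}, 245, 2017.

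\bibitem[FM12]{FM}
B.~Farb and D.~Margalit.
\newblock {\em A primer on mapping class groups}.
\newblock Princeton University Press, 2012.

\bibitem[Hai11]{Hain}
R.~Hain.
\newblock Rational points of universal curves.
\newblock {\em J. Amer. Math. Soc.}, 24, 2011.

\bibitem[HT85]{HT}
M.~Handel and W.~Thurston.
\newblock New proofs of some results of Nielsen.
\newblock {\em Adv. Math.}, 56, 1985.

\bibitem[Iva92]{Ivanov}
N.~Ivanov.
\newblock {\em Subgroups of Teichm\"uller modular groups}, volume 115 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, 1992.

\bibitem[KLS09]{KLS}
R.~Kent, C.~Leininger, and S.~Schleimer.
\newblock Trees and mapping class groups.
\newblock {\em J. Reine Angew. Math.}, 637, 2009.

\bibitem[Kob88]{Kobayashi}
T.~Kobayashi.
\newblock Heights of simple loops and pseudo-Anosov homeomorphisms.
\newblock In {\em Braids}, volume 78 of {\em Contemp. Math.} American Mathematical Society, 1988.

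\bibitem[LW25]{LW}
M.~Luo and T.~Watanabe.
\newblock On the Birman exact sequence of the subgroups of the mapping class group of genus three.
\newblock arXiv:2502.14343, 2025.

\bibitem[Mes90]{Mess}
G.~Mess.
\newblock Unit tangent bundle subgroups of the mapping class groups.
\newblock Preprint, 1990.

\bibitem[Mil82]{Miller}
R.~Miller.
\newblock Geodesic laminations from Nielsen's viewpoint.
\newblock {\em Adv. Math.}, 45, 1982.

\bibitem[Put08]{Putman}
A.~Putman.
\newblock A note on the connectivity of certain complexes associated to surfaces.
\newblock {\em Enseign. Math.}, 54, 2008.

\bibitem[Sag95]{Sageev}
M.~Sageev.
\newblock Ends of group pairs and non-positively curved cube complexes.
\newblock {\em Proc. London Math. Soc.}, 71, 1995.

\end{thebibliography}

\end{document}
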